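\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[textwidth=17cm,textheight=24cm,centering]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\FF}{\mathbb F}
\newcommand{\ba}{\mathbf a}
\newcommand{\hba}{\hat{\mathbf a}}
\newcommand{\one}{\mathbf 1}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\tr}{\mathsf t}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}

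\title{Macdonald polynomials for $\osp(2n+2|2n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the genus two Macdonald theory, which is governed by $D(2|1,\alpha)$, to the series of Lie superalgebras $\osp(2n+2|2n)$. For every $n$ we construct a six-parameter family of Laurent polynomials in $2n+1$ variables. We prove that they are self-dual, orthogonal with explicit norms, and joint eigenfunctions of $2n+1$ independent commuting $q$-difference operators. Their specializations diagonalize the graded $\Ext$ pairing of the degenerate current algebra of $\osp(2n+2|2n)$.
\end{abstract}

\maketitle

\section{Introduction}

The polynomials of Macdonald and Koornwinder~\cite{Koo} stand out among orthogonal polynomials in several variables by a short list of properties. Their weight and their norms are products, they diagonalize a full set of commuting $q$-difference operators, and they are symmetric under the exchange of the variable and the spectral parameter~\cite{Che,vD,Sahi}. Each such family is attached to a root system.

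Arthamonov and Shakirov~\cite{AS} found a system of the same kind in three variables which does not come from a root system in the usual way, see also~\cite{DFK}. Its algebra of operators, the genus two DAHA, is a flat deformation of the $SL_2$ skein algebra of the closed genus two surface~\cite{CS,Art}. Arthamonov, Makedonskyi and Sarafannikov~\cite{AMS} traced this system to the Lie superalgebra $D(2|1,\alpha)$. They realized the operators by functors on modules over a degenerate current superalgebra, and showed that the $\Ext$ pairing of these modules has the weight
\begin{equation}\label{eq:superweight}
\prod_{\alpha\ \text{even root}}(z^\alpha;q)_\infty\Big/\prod_{\theta\ \text{odd root}}(tz^\theta;q)_\infty .
\end{equation}
The genus two theory has so far been confined to type $A_1$, although \eqref{eq:superweight} makes sense for other superalgebras.

In this paper we show that it is the first member of an infinite series. The algebra $D(2|1,1)=\osp(4|2)$ begins the series $\osp(2n+2|2n)$, whose Killing form vanishes. For every $n$ we build a Macdonald theory for the corresponding weight \eqref{eq:superweight}, and in fact for a deformation of it with four more parameters.

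Fix $n\geq0$ and put $m=n+1$, $N=2n+1$. The variables are
\[z=(z_1,\dots,z_N)=(x_1,y_1,x_2,\dots,y_n,x_m).\]
Let $W$ be generated by the inversions of the variables, the permutations of the $x_i$ and the permutations of the $y_j$. Let $\cV$ be the ring of $W$-invariant Laurent polynomials. Write $(u)=(u;q)_\infty$, with the usual convention that several arguments or signs $\pm$ denote a product. For $\ba=(a,b,c,d)$ the weight is
\[\Delta_\ba=\frac{\prod_{i<i'}(x_i^{\pm}x_{i'}^{\pm})\prod_{j<j'}(y_j^{\pm}y_{j'}^{\pm})\prod_j(y_j^{\pm2})}{\prod_{i,j}(tx_i^{\pm}y_j^{\pm})}\prod_i\frac{(x_i^{\pm2})}{(ax_i^{\pm},bx_i^{\pm},cx_i^{\pm},dx_i^{\pm})},\qquad \langle f\rangle_\ba=\frac{(f\Delta_\ba)_0}{(\Delta_\ba)_0},\]
where $(\cdot)_0$ is the constant term. For $\ba=(q^{1/2},-q^{1/2},1,-1)$ the last product is $1$, and $\Delta_\ba$ is the weight \eqref{eq:superweight} of $\osp(2n+2|2n)$. The dual parameters $\hba$ are given by
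\[\hat a^2=abcd/q,\qquad \hat a\hat b=ab,\qquad\hat a\hat c=ac,\qquad\hat a\hat d=ad.\]
The ground field is $\FF=\mathbb Q(q^{1/2},t,a,b,c,d)(\hat a)$. The involution $\star$ inverts all the parameters and fixes the variables.

Let $\Lambda$ be the set of partitions $\ell$ with at most $N$ parts. Such a partition is the same as a pair of interlacing partitions $\lambda=(\ell_1,\ell_3,\dots,\ell_N)$ and $\mu=(\ell_2,\ell_4,\dots,\ell_{N-1})$. Put
\[\zeta(\ell)=(q^{\ell_k}t^{N-k})_{k=1}^N,\qquad e_\lambda(u)=\prod_{i=1}^m(1-uq^{\lambda_i}t^{2(m-i)}).\]
For Laurent polynomials $F,G$ in one variable we define
\begin{equation}\label{eq:D}
D[F,G]=\sum_{\sigma\in\{\pm1\}^N}\Bigl(C(z)\prod_iF(x_i)\prod_jG(y_j)\Bigr)\Big|_{z\mapsto z^\sigma}T^{\sigma/2},\qquad
C(z)=\frac{\prod_{i,j}(1-tx_iy_j)}{\prod_{i\leq i'}(1-x_ix_{i'})\prod_{j\leq j'}(1-y_jy_{j'})}.
\end{equation}
Here $z^\sigma=(z_k^{\sigma_k})$ and $T^kf(z)=f(q^kz)$. We abbreviate $D[F]=D[F,1]$ and $D(u,v)=D[(1-ux)(1-vx)]$, and set
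\[\cK_\ba=D(c,d)\,D(q^{-1/2}a,q^{-1/2}b),\qquad K_\lambda=q^{-|\lambda|}e_\lambda(ab/q)\,e_\lambda(cd).\]
Our main objects are the polynomials $\Psi_\ell(z;\ba)\in\cV$, $\ell\in\Lambda$, of Definition~\ref{def:Psi}.

\begin{theorem}\label{thm:A}
The polynomials $\Psi_\ell$ form a basis of $\cV$, with $\Psi_0=1$. They satisfy $\cK_\ba\Psi_\ell=K_\lambda\Psi_\ell$ and the duality
\[\Psi_\ell(a\zeta(\kappa);\ba)=\Psi_\kappa(\hat a\zeta(\ell);\hba),\qquad \ell,\kappa\in\Lambda.\]
\end{theorem}

To state the norm formula, let $z^\alpha$ run over the monomials $z_k^2$ and $z_kz_l^{\pm1}$ with $l-k>0$ even. Let $z^\theta$ run over the monomials $z_kz_l^{\pm1}$ with $l-k>0$ odd. Evaluating at $z=a\zeta(0)$, put
\begin{equation}\label{eq:w}
w_\ba(\ell)=\frac{(q/abcd)^{|\lambda|}}{t^{2\sum_i(m-i)\lambda_i+2\sum_j(m-j)\mu_j}}
\prod_\alpha\frac{1-q^{\alpha\cdot\ell}z^\alpha}{1-z^\alpha}\prod_\theta\frac{(tz^\theta;q)_{\theta\cdot\ell}}{(qz^\theta/t;q)_{\theta\cdot\ell}}\prod_{i=1}^m\prod_{u\in\ba}\frac{(ux_i;q)_{\lambda_i}}{(qx_i/u;q)_{\lambda_i}}.
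\end{equation}

\begin{theorem}\label{thm:B}
For all $\ell,\kappa\in\Lambda$ one has $\langle\Psi_\ell\Psi_\kappa^\star\rangle_\ba=\delta_{\ell,\kappa}/w_{\hba}(\ell)$.
\end{theorem}

The operator $\cK_\ba$ does not see $\mu$, but it belongs to a completely integrable system which does.

\begin{theorem}\label{thm:C}
For every $f\in\cV$ there is a unique $q$-difference operator $\cO_f$ with rational coefficients such that
\[\cO_f\Psi_\ell=f(\hat a\zeta(\ell))\,\Psi_\ell\qquad\text{for all }\ell\in\Lambda.\]
These operators form a polynomial algebra in $2n+1$ generators. Let $\mathcal A_\ba$ be the algebra generated by the $\cO_f$ and the multiplications by $f\in\cV$. There is an anti-isomorphism $\mathcal A_\ba\to\mathcal A_{\hba}$ which exchanges $f$ and $\cO_f$.
\end{theorem}

Now let $n\geq1$, and let $\fam0\mathfrak p$ be the current algebra of $\osp(2n+2|2n)$ with the bracket of odd elements set to zero. For $u\in\{1,q\}$ and $v\in\{-1,-q\}$ put $\ba_{uv}=(q^{1/2},-q^{1/2},u,v)$. Let $\omega_{uv}$ be the product which contains the factor $\prod_i(x_i^{1/2}-x_i^{-1/2})$ if $u=q$, and the factor $\prod_i(x_i^{1/2}+x_i^{-1/2})$ if $v=-q$.

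\begin{theorem}\label{thm:D}
The polynomials $\Psi_\ell$ are regular at $\ba=\ba_{uv}$, where the norm formula and the difference equations remain valid. The products $\omega_{uv}\Psi_\ell(z;\ba_{uv})$ form a basis over $\mathbb Q(q^{1/2},t)$ of the Grothendieck group of finite-dimensional graded $\mathfrak p$-modules. This basis is orthogonal for the graded $\Ext$ pairing.
\end{theorem}

For $n=0$ the $\Psi_\ell$ are the Askey--Wilson polynomials. For $n=1$ and $\ba=\ba_{1,-1}$ the weight is that of~\cite{AMS}, and $\cK_\ba=t^2(\hat O_{A_{13}}+\hat O_{A_{23}})^2$ in terms of the genus two Macdonald operators. The eigenspaces of $\cK_\ba$ are then spanned by symmetrized genus two Macdonald polynomials. Inside an eigenspace our basis differs from that of~\cite{AS}, see Remark~\ref{rem:genus2}. We do not construct a mapping class group action, or lifts of our operators to functors, for $n>1$.

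The method descends from Rains' treatment of Koornwinder polynomials~\cite{Rains}, which starts from Okounkov's binomial formula~\cite{Ok}. From there we take the idea of operators which also shift the base point of the interpolation nodes, the vanishing argument of Lemma~\ref{lem:interp}, and the definition through a binomial sum. Section~\ref{ssec:basis} was suggested by his use of powers of a lowering operator~\cite{RainsK}. Interpolation polynomials symmetric separately in the odd and in the even variables were introduced by Knop~\cite{Knop} in the rational type $A$ setting. The weight $\Delta_\ba$ is the integrand of the double integral by which Gustafson~\cite{Gus} evaluated the Koornwinder constant term. The super Macdonald polynomials of~\cite{SV} are different objects: there the two groups of variables are shifted by different parameters. The new difficulty here is that the eigenspaces of $\cK_\ba$ have unbounded dimension, so triangularity and self-adjointness no longer determine a basis.

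Section~\ref{sec:operators} collects the properties of the operators \eqref{eq:D}, and Section~\ref{sec:interp} constructs interpolation polynomials. Theorems~\ref{thm:A}--\ref{thm:D} are then proved in Sections~\ref{sec:duality}--\ref{sec:ext}, one in each.

\section{Difference operators}\label{sec:operators}

\subsection{Conventions}
The letters $\ell,\kappa,\kappa'$ denote elements of $\Lambda$, and $\lambda,\nu,\nu'$ denote their odd-numbered parts. The set of all $\ell$ with a given $\lambda$ is the \emph{block} of $\lambda$. We write $\zeta(\ell)=(\xi_1,\eta_1,\dots,\xi_m)$, so that $\prod_i\xi_i=t^{mn}q^{|\lambda|}$. The points $s\zeta(\ell)$ are the \emph{$s$-nodes}. They are Zariski dense. We put
\[(u)_\lambda=\prod_i(ut^{2(m-i)};q)_{\lambda_i},\qquad E(u)=\prod_i(1-ux_i)(1-u/x_i).\]

A vector $\epsilon\in\{0,1\}^N$ determines the signs $\sigma=\one-2\epsilon$, where $\one=(1,\dots,1)$. It also determines the sets $I=\{i:\epsilon_{2i-1}=1\}$ and $J=\{j:\epsilon_{2j}=1\}$, and the number $\delta=|I|-|J|$. We write $\xi_I=\prod_{i\in I}\xi_i$, and similarly $\eta_J$. The sign $\doteq$ means equality up to a non-zero factor independent of the polynomials, partitions and sign vectors involved.

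Let $D_\sigma(z)$ be the coefficient of $T^{\sigma/2}$ in $D=D[F,G]$. For $f\in\cV$ the function $Df$ is $W$-invariant, and its product with the Weyl denominator is a Laurent polynomial. Hence $D$ preserves $\cV$. For generic $z$ the points $q^kz$ lie in distinct $W$-orbits, so a difference operator is determined by its action on $\cV$.

\begin{lemma}\label{lem:nodes}
The value of $D[F,G]f$ at $s\zeta(\ell)$ involves only the values of $f$ at the nodes $q^{-1/2}s\zeta(\ell+\epsilon)$ with $\ell+\epsilon\in\Lambda$. If $F(1/s)=0$, it involves only the values at the nodes $q^{1/2}s\zeta(\ell-\epsilon)$ with $\ell-\epsilon\in\Lambda$.
\end{lemma}
\begin{proof}
If $\ell_k=\ell_{k+1}$, $\sigma_k=-1$ and $\sigma_{k+1}=1$, then $D_\sigma$ contains the vanishing factor $1-tz_{k+1}/z_k$. If $\ell_N=0$ and $\sigma_N=-1$, it contains $F(1/s)$.
\end{proof}

\subsection{Triangularity}
For $1\leq k\leq m$ let $\deg_kf$ be the degree of $f$ in a common scaling factor of the variables $x_i,y_j$ with $i,j\leq k$. Put $\deg=\deg_m$. Let $\cV_{\leq\lambda}$ consist of the $f\in\cV$ with $\deg_kf\leq\lambda_1+\dots+\lambda_k$ for all $k$. It is spanned by the orbit sums of the monomials $x^\alpha y^\beta$, where $\alpha,\beta$ are partitions with $\alpha+\beta\leq\lambda$ in the dominance order. Put $\gr_\lambda=\cV_{\leq\lambda}/\sum_{\nu<\lambda}\cV_{\leq\nu}$. The bijection
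\[(\alpha,\beta)\mapsto(\alpha_1+\beta_1,\ \beta_1+\alpha_2,\ \alpha_2+\beta_2,\ \dots,\ \alpha_m)\in\Lambda\]
shows that $\dim\gr_\lambda$ is the size of the block of $\lambda$.

\begin{lemma}\label{lem:triang}
The operator $D(u,v)$ preserves $\cV_{\leq\lambda}$ and acts on $\gr_\lambda$ by the scalar $q^{-|\lambda|/2}e_\lambda(uv)$. The operator $D[x]$ lowers $\deg$ by at least $m$.
\end{lemma}
\begin{proof}
Let $p$ and $p'$ be the numbers of plus signs of $\sigma$ among the $x_i$ and among the $y_j$ with index at most $k$. Counting the factors of $C$ we find
\[\deg_kC(z^\sigma)=-(p-p')^2-2p\quad(k<m),\qquad \deg_mC(z^\sigma)=-(p-p')^2+(p-p')-2p.\]
The product $\prod_iF(x_i^{\pm1})$ adds at most $2p$ for $F=(1-ux)(1-vx)$, and adds $2p-k$ for $F=x$. This gives the degree bounds.

Now scale $x_i$ and $y_i$ by $r_i$, where $r_1\gg\dots\gg r_m\gg1$. The class of $f$ in $\gr_\lambda$ is determined by the coefficient of $r^\lambda$ in $f$. By the above count, $D(u,v)_\sigma$ tends to zero unless $x_i$ and $y_i$ carry the same sign for each $i\leq n$. In the remaining case each index $i$ with a plus sign contributes $-uvt^{2(m-i)}$ to the limit, and each index with a minus sign contributes $1$. Moreover, $T^{\sigma/2}$ multiplies the coefficient of $r^\lambda$ by $\prod_iq^{\pm\lambda_i/2}$. Summing over the signs gives the claim.
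\end{proof}

\subsection{Adjoint operators}
We embed $\FF$ in $\mathbb R$ so that $0<q,t<1$ and $0<a,b,c,d<q$. The constant term is then the integral over the unit torus. For an operator $D$ put $D^\star=\star\circ D\circ\star$. Since $C^\star(z^{-1})\doteq C(z)\prod_ix_i^2$, we have
\begin{equation}\label{eq:star}
D[F,G]^\star\doteq D[x^2F^\star(1/x),\,G^\star(1/y)].
\end{equation}
For $S\subset\{a,b,c,d\}$ let $\ba^S$ be obtained from $\ba$ by multiplying the entries in $S$ by $q^{1/2}$ and the others by $q^{-1/2}$. Consider the pair of operators
\[D=D\Bigl[F(x)\prod_{u\in S}(1-ux),\,G(y)\Bigr],\qquad D^\tr=D\Bigl[F(q^{-1/2}/x)\prod_{u\notin S}(1-q^{-1/2}ux),\,G(q^{-1/2}/y)\Bigr].\]

\begin{lemma}\label{lem:adjoint}
If the entries of $\ba$ are less than $q^{1/2}$, then $\langle Df\cdot g\rangle_\ba\doteq\langle f\cdot D^\tr g\rangle_{\ba^S}$ for $f,g\in\cV$. If $a\in S$ and $\ell,\ell-\epsilon\in\Lambda$, then
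\begin{equation}\label{eq:nodeadjoint}
w_\ba(\ell)\,D_\sigma(a\zeta(\ell))\doteq w_{\ba^S}(\ell-\epsilon)\,D^\tr_{-\sigma}(q^{1/2}a\zeta(\ell-\epsilon)).
\end{equation}
\end{lemma}
\begin{proof}
Put $\Phi=D_\one\Delta_\ba$ and $\Phi^\tr=D^\tr_\one\Delta_{\ba^S}$. Multiplication by $C(z)$ replaces each pair $(vz_kz_l,\,v/z_kz_l)$ in the weight by $(qvz_kz_l,\,v/z_kz_l)$, and the latter is invariant under $z\mapsto q^{-1/2}/z$. So are the factors depending on ratios of the variables. Comparing the factors with $u\in\ba$ in the same way, we get $\Phi(z)=\Phi^\tr(q^{-1/2}/z)$.

By symmetry, $(Df\cdot g\,\Delta_\ba)_0=2^N\bigl(\Phi(z)f(q^{1/2}z)g(z)\bigr)_0$. We may move all the contours simultaneously to $|z_k|=q^{-1/2}$ without meeting a pole. The substitution $z\mapsto q^{-1/2}/z$ then gives the first claim.

Replacing $X$ by $q^rX$ multiplies $(uX,u/X)$ by $(-u/X)^rq^{-r(r+1)/2}(qX/u;q)_r/(uX;q)_r$. Apply this to all the factors of $\Delta_\ba$. The powers of $z$ and the quadratic powers of $q$ cancel, because
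\[\sum_\alpha(\alpha\cdot\ell)^2=\sum_\theta(\theta\cdot\ell)^2+4\sum_i\lambda_i^2.\]
This identity expresses the vanishing of the Killing form. It follows that $w_\ba(\ell)$ is the value of the rational function $\Delta_\ba(q^\ell z)/\Delta_\ba(z)$ at $z=a\zeta(0)$.

The symmetry of $\Phi$ gives $D_\sigma(z)\Delta_\ba(z)=D^\tr_{-\sigma}(q^{\sigma/2}z)\Delta_{\ba^S}(q^{\sigma/2}z)$. Replace $z$ by $q^\ell z$, divide by $\Delta_\ba(z)$ and put $z=a\zeta(0)$. For $a\in S$ the rational function $\Delta_{\ba^S}(q^{1/2}z)/\Delta_\ba(z)$ is regular and non-zero at this point, so we obtain \eqref{eq:nodeadjoint}.
\end{proof}

\section{Interpolation polynomials}\label{sec:interp}

In this section $\Bbbk=\mathbb Q(q^{1/2},t)$ and $s$ is an indeterminate.

\subsection{Interpolation spaces}
Let $\cI_\nu(s)$ be the space of all $f\in\cV_{\leq\nu}$ such that $f(s\zeta(\ell))=0$ unless $\lambda\supset\nu$.

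\begin{lemma}\label{lem:interp}
\begin{enumerate}
\item Every $p\in\gr_\nu$ has a unique lift $p^s\in\cI_\nu(s)$. If $p$ is defined over $\Bbbk$, the coefficients of $p^s$ lie in $\Bbbk[s^{\pm1}]$.
\item Let $\deg f\leq r$. If $f$ vanishes at all $s$-nodes with $|\lambda|\leq r$, then $f=0$. If it vanishes at all of them outside the block of some $\nu$ with $|\nu|=r$, then $f\in\cI_\nu(s)$.
\item $D(s,v)\,p^{q^{1/2}s}=q^{-|\nu|/2}e_\nu(sv)\,p^s$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:triang} the operator $D(s,2/s)D(s,0)^{-1}$ is defined over $\Bbbk[s^{\pm1}]$ and acts on $\gr_\nu$ by $e_\nu(2)$. These scalars are distinct elements of $\Bbbk$. Hence $\cV=\bigoplus_\nu\cI'_\nu$, where the eigenspace $\cI'_\nu\subset\cV_{\leq\nu}$ is defined over $\Bbbk[s^{\pm1}]$ and maps isomorphically onto $\gr_\nu$.

Let $0\neq f=D(s,0)g\in\cI'_\nu$, and let $\ell$ be minimal under inclusion with $g(q^{1/2}s\zeta(\ell))\neq0$. By Lemma~\ref{lem:nodes},
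\[(D(s,v)g)(s\zeta(\ell))=C(s\zeta(\ell))\,e_\lambda(s^2)\,e_\lambda(sv)\,g(q^{1/2}s\zeta(\ell)).\]
The eigenvalue equation gives $e_\lambda(2)=e_\nu(2)$, so $\lambda=\nu$. Thus $f\in\cI_\nu(s)$, and $f$ does not vanish identically on the block of $\nu$.

Now let $f$ be as in (2) and write $f=\sum_{|\nu'|\leq r}f_{\nu'}$ with $f_{\nu'}\in\cI'_{\nu'}$. Suppose that some $f_{\nu'}$ other than the permitted one is non-zero, and choose it with $|\nu'|$ minimal. Then $f=f_{\nu'}$ on the block of $\nu'$, a contradiction. This proves (2) with $\cI'_\nu$ in place of $\cI_\nu(s)$. Hence $\cI_\nu(s)=\cI'_\nu$, which proves (1) and (2). Claim (3) follows from Lemmas~\ref{lem:nodes} and~\ref{lem:triang}.
\end{proof}

\subsection{A commutation relation}
Call a pair $(F,G)$ \emph{admissible} if either $F\in\operatorname{span}\{1,x,x^2\}$ and $G=1$, or $F$ is a multiple of $x$ and $G\in\operatorname{span}\{y^{-1},1,y\}$. Put
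\[Y_s[F,G]=t^{-mn}D[(1-sx)F(x/s),\,G(y/s)],\qquad A_s=Y_s[x,1].\]

\begin{lemma}\label{lem:comm}
For an admissible pair one has $A_s\,Y_{q^{1/2}s}[F,G]=Y_s[F,G]\,A_{q^{1/2}s}$.
\end{lemma}
\begin{proof}
\emph{Step 1: the lowering operator.} Let $L=D[x]$ and $f\in\cI_\nu(s)$. Then $\deg Lf\leq|\nu|-m$. By Lemma~\ref{lem:nodes}, $Lf$ vanishes at $q^{1/2}s\zeta(\ell)$ unless $\lambda+1^m\supset\nu$. So Lemma~\ref{lem:interp}(2) shows that $Lf\in\cI_{\nu-1^m}(q^{1/2}s)$, and that $Lf=0$ if $\nu_m=0$. Consequently $L$ induces maps $\gr_\nu\to\gr_{\nu-1^m}$, and $Lp^s=(Lp)^{q^{1/2}s}$. Applying both sides to $p^{q^{1/2}s}$ and using Lemma~\ref{lem:interp}(3), we get
\[LD(s,v)=q^{-m/2}D(q^{1/2}s,q^{1/2}v)L.\]
By homogeneity and density, $L\,D[F]=D[q^{-1/2}F(q^{1/2}x)]\,L$ for all $F\in\operatorname{span}\{1,x,x^2\}$.

\emph{Step 2: exchanging the two groups of variables.} For a subset $Z$ of the variables let $C_Z$ be the product $C$ formed from these variables only. Put
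\[\Sigma_Z[\phi,\psi]=\sum_{\sigma\in\{\pm1\}^Z}\Bigl(C_Z(z)\,C_Z(q^{-1/2}/z)\prod_{x_i\in Z}\phi(x_i)\prod_{y_j\in Z}\psi(y_j)\Bigr)\Big|_{z\mapsto z^\sigma}.\]
Consider the coefficient of $T^k$, $k\in\{0,\pm1\}^N$, in a product $D[F_1,G_1]D[F_2,G_2]$. Let $Z$ be the set of variables on which $k$ vanishes. The two sign vectors are opposite on $Z$ and equal to $k$ outside $Z$. The factors linking $z_l\notin Z$ with $z_r\in Z$ come in pairs $(1-vz_l^{k_l}z_r)(1-vz_l^{k_l}/z_r)$, which do not depend on the sign of $z_r$. Hence the coefficient is the product of three terms:
\begin{itemize}
\item a non-zero function independent of $F_1,F_2,G_1,G_2$;
\item the values of $F_1(x)F_2(q^{1/2}x)$ and $G_1(y)G_2(q^{1/2}y)$ at the points $z_l^{k_l}$ with $z_l\notin Z$;
\item the sum $\Sigma_Z[F_1(x)F_2(q^{-1/2}/x),\,G_1(y)G_2(q^{-1/2}/y)]$.
\end{itemize}
With $\phi=F/x$, Step 1 therefore says that
\begin{equation}\label{eq:Sigma}
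\Sigma_Z[\phi(q^{-1/2}/x),1]=\Sigma_Z[\phi(q^{1/2}x),1]\qquad\text{for }\phi\in\operatorname{span}\{x^{-1},1,x\}.
\end{equation}
Since $n$ is arbitrary, $Z$ may contain any number of $x$'s and any number of $y$'s. The definition of $\Sigma_Z$ treats the two groups symmetrically. Hence \eqref{eq:Sigma} also holds with $\phi$ in the second argument.

\emph{Step 3: conclusion.} Apply the same description to the two products in the lemma. The first two terms agree. With $\phi=F/x$ and $\chi=(1-sx)(1-s/x)/qs^2$, the third terms are
\[\Sigma_Z[\chi(x)\phi(1/qsx),\,G(1/qsy)]\qquad\text{and}\qquad\Sigma_Z[\chi(x)\phi(x/s),\,G(y/s)].\]
The function $\chi$ is invariant under inversion and leaves the sums. One of $\phi,G$ is constant, and Step 2 applies to the other.
\end{proof}

\subsection{A distinguished basis}\label{ssec:basis}
For $\epsilon\in\{0,1\}^N$ put
\[B_\epsilon(z)=\prod_{\substack{\epsilon_k=1,\ \epsilon_l=0\\ k-l\text{ odd}}}(1-tz_l/z_k)\Big/\prod_{\substack{\epsilon_k=1,\ \epsilon_l=0\\ k-l\text{ even}}}(1-z_l/z_k).\]
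For $\delta\in\{0,1\}$ define, with $\xi,\eta$ taken from $\zeta(\ell)$,
\[\pi(\ell,\epsilon)=t^{|I||J|}\Bigl(\frac{\eta_J}{\xi_I}\Bigr)^{1-\delta}B_\epsilon(\zeta(\ell))\prod_{i\in I}\frac{1-\xi_i^{-1}}{\xi_i},\qquad
\gamma(\ell,\epsilon)=t^{|I^c||J^c|}\Bigl(\frac{\eta_{J^c}}{\xi_{I^c}}\Bigr)^{\delta}\frac{B_{\one-\epsilon}(\zeta(\ell))}{\xi_{I^c}}.\]
For other values of $\delta$ both are zero. Call an admissible pair \emph{diagonal} if $F$ does not contain $x^2$ and $G$ does not contain $y$.

\begin{proposition}\label{prop:Q}
There are bases $\{p_\kappa\}$ of the spaces $\gr_\nu$, defined over $\Bbbk$ and indexed by the blocks, such that the polynomials $Q_\kappa(s)=Q_\kappa(z;s)=s^{|\nu|}p_\kappa^s$ have the following properties. We have $Q_0=1$, and $Q_\kappa(s\zeta(\ell);s)=0$ unless $\kappa\subset\ell$. With $\xi,\eta$ taken from $\zeta(\kappa)$,
\begin{equation}\label{eq:diagvalue}
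Q_\kappa(s\zeta(\kappa);s)=\frac{\prod_{i,j}(ts^2\xi_i\eta_j)\prod_i(s^2\xi_i)}{\prod_{i\leq i'}(s^2\xi_i\xi_{i'})\prod_{j\leq j'}(s^2\eta_j\eta_{j'})},
\end{equation}
and for every diagonal pair
\begin{equation}\label{eq:diag}
D[(1-sx)F(x/s),\,G(y/s)]\,Q_\kappa(q^{1/2}s)=\prod_iF(\xi_i)\prod_jG(\eta_j)\,Q_\kappa(s).
\end{equation}
With $\xi'$ taken from $\zeta(\kappa')$,
\begin{align}
E(u)\,Q_{\kappa'}(s)&=\sum_{\kappa=\kappa'+\epsilon}(qu/s)^{|I|}\pi(\kappa,\epsilon)\prod_{i\notin I}(1-us\xi'_i)(1-u/s\xi'_i)\,Q_\kappa(s),\label{eq:Pieri}\\
Q_\kappa(s)&=\sum_{\kappa'=\kappa-\epsilon}\gamma(\kappa',\epsilon)\prod_{i\in I}(1-qs^2\xi'_i)\,Q_{\kappa'}(qs).\label{eq:connection}
\end{align}
Finally, $\prod_j(u-y_j-y_j^{-1})\,Q_{\kappa'}(s)$ is a linear combination of the $Q_{\kappa'+\epsilon}(s)$.
\end{proposition}

The right-hand side of \eqref{eq:diagvalue} is a power series in $s$. It equals $1$ for $\kappa=0$, so it is a finite product for every $\kappa$.

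\begin{proof}
\emph{Step 1: a space of families.} Let $\cS$ be the $\Bbbk$-space of all $f_s\in\cV$, with coefficients in $\Bbbk(s)$, such that $A_sf_{q^{1/2}s}=f_s$. The leading coefficient in $v$ of Lemma~\ref{lem:interp}(3) gives $A_sp^{q^{1/2}s}=q^{|\nu|/2}p^s$. A rational function invariant under $s\mapsto q^{1/2}s$ is constant. Hence $\cS=\bigoplus_\nu\cS_\nu$, where $\cS_\nu$ consists of the $s^{-|\nu|}p^s$ with $p\in\gr_\nu$ defined over $\Bbbk$. By Lemma~\ref{lem:comm}, an admissible pair over $\Bbbk$ acts on $\cS$ by $f_s\mapsto Y_s[F,G]f_{q^{1/2}s}$.

\emph{Step 2: the limit $s\to0$.} Put $\tilde f_s(\ell)=s^{2|\lambda|}f_s(s\zeta(\ell))$. By Lemma~\ref{lem:nodes} the above action replaces $\tilde f_s(\ell)$ by $\sum_\epsilon M_s(\ell,\epsilon)\tilde f_{q^{1/2}s}(\ell-\epsilon)$, where
\[M_s(\ell,\epsilon)=(qs^2)^{|I|}\,C\bigl((s\zeta(\ell))^\sigma\bigr)\prod_{i\notin I}\frac{(1-s^2\xi_i)F(\xi_i)}{\xi_i}\prod_{i\in I}\frac{(1-\xi_i^{-1})F(1/s^2\xi_i)}{\xi_i}\prod_{j\notin J}G(\eta_j)\prod_{j\in J}G(1/s^2\eta_j).\]
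As $s\to0$,
\[C\bigl((s\zeta(\ell))^\sigma\bigr)\sim(-s^2)^{(\delta^2+|I|+|J|)/2}\,t^{|I||J|}\,\xi_I^{1+\delta}\eta_J^{1-\delta}B_\epsilon(\zeta(\ell)).\]
So the order of $M_s$ at $s=0$ is at least $\delta^2-\delta$ if $G=1$, and at least $\delta^2+\delta$ if $F$ is a multiple of $x$. For a diagonal pair it is at least $\delta^2+|I|+|J|$. Thus $M_s$ is regular at $s=0$. For a diagonal pair $M_0(\ell,\epsilon)=0$ unless $\epsilon=0$, and
\[M_0(\ell,0)=\prod_i\frac{F(\xi_i)}{\xi_i}\prod_jG(\eta_j).\]
For $G=1$ and $F=f_0+f_1x+f_2x^2$ we get
\begin{equation}\label{eq:M0}
M_0(\ell,\epsilon)=(-qf_2)^{|I|}\pi(\ell,\epsilon)\prod_{i\notin I}F(\xi_i)/\xi_i.
\end{equation}

\emph{Step 3: symbols.} For $A_s$ the matrix $M_s$ is $1+O(s)$. Let $f\in\cS$ and argue by induction on $\ell$. We have
\[\tilde f_s(\ell)-M_s(\ell,0)\tilde f_{q^{1/2}s}(\ell)=\sum_{\epsilon\neq0}M_s(\ell,\epsilon)\tilde f_{q^{1/2}s}(\ell-\epsilon)=O(s).\]
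If $\tilde f_s(\ell)$ has order $r\neq0$ at $s=0$, so does the left-hand side, because $q^{r/2}\neq1$. Hence $\tilde f_s(\ell)$ is regular at $0$. We call the function $\tilde f_0$ on $\Lambda$ the \emph{symbol} of $f$. The same argument shows that $\tilde f_s(\ell)=0$ if the symbol vanishes on all partitions contained in $\ell$. In particular, $f$ is determined by its symbol, and admissible pairs act on symbols by the matrix $M_0$.

The pair $(1-ux,1)$ acts on $\cS_\nu$ by the scalar $e_\nu(u)/t^{mn}q^{|\nu|}$. On symbols it acts as multiplication by $e_\lambda(u)/t^{mn}q^{|\lambda|}$. So the symbols of $\cS_\nu$ are supported on the block of $\nu$. By a dimension count, every function on this block is a symbol.

Let $P_\kappa(s)=s^{-|\nu|}p_\kappa^s$ be the element of $\cS_\nu$ whose symbol is the delta function at $\kappa$, so that $Q_\kappa=s^{2|\nu|}P_\kappa$. We have just proved the vanishing property. The value $Q_\kappa(s\zeta(\kappa);s)$ is the unique power series $h(s)=1+O(s)$ with $h(s)=C(s\zeta(\kappa))e_\nu(s^2)h(q^{1/2}s)$. This gives \eqref{eq:diagvalue}.

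\emph{Step 4: the formulas.} Comparing symbols, we get for every admissible pair
\[Y_s[F,G]\,P_{\kappa'}(q^{1/2}s)=\sum_{\kappa=\kappa'+\epsilon}M_0(\kappa,\epsilon)P_\kappa(s).\]
Both sides are polynomial in the coefficients of $F$ and $G$, so we may now let these coefficients depend on $s$ and on other parameters. Diagonal pairs give \eqref{eq:diag}. For $F=x(1-usx)(1-u/sx)$ we have $Y_s[F,1]=E(u)A_s$, and \eqref{eq:M0} gives \eqref{eq:Pieri}. The pair $(x,\,u-sy-1/sy)$ gives the last claim of the proposition in the same way.

It remains to prove \eqref{eq:connection}. Directly from \eqref{eq:D}, $A_sE(q^{1/2}s)=q^mE(s)A_{qs}$. Hence $s^{-2m}E(s)P_{\kappa'}(qs)$ belongs to $\cS$. The value of $E(s)$ at $s\zeta(\ell)$ is $\prod_i(1-s^2\xi_i)(1-\xi_i^{-1})$, which vanishes for $\ell_N=0$. For $\ell_N>0$ we have $s\zeta(\ell)=qs\zeta(\ell-\one)$. Computing the symbol, we obtain
\[E(s)\,Q_{\kappa'}(qs)=\prod_i(1-1/q\xi'_i)\,Q_{\kappa'+\one}(s).\]
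Expand $Q_\kappa(s)$ in the basis $Q_{\kappa'}(qs)$ and multiply by $E(s)$. Comparison with \eqref{eq:Pieri} for $u=s$, with $\one-\epsilon$ in place of $\epsilon$, gives \eqref{eq:connection}.
\end{proof}

The coefficients in \eqref{eq:Pieri} and \eqref{eq:connection} are transposes of each other with respect to a product weight. Put
\[\bar w(\kappa)=\prod_{\substack{k<l\\ l-k\text{ even}}}\frac{(q^{-r}t^{k-l};q)_r}{(t^{l-k};q)_r}\prod_{\substack{k<l\\ l-k\text{ odd}}}\frac{(t^{l-k+1};q)_r}{(q^{-r}t^{k-l+1};q)_r},\qquad r=\kappa_k-\kappa_l.\]
Writing $\rho$ for the even-numbered parts of $\kappa$, define
\[g_\kappa=\frac{t^{2n|\nu|+|\rho|}\,q^{\binom{|\nu|-|\rho|}{2}}}{\bar w(\kappa)}\prod_{j=1}^n\prod_{r=0}^{\rho_j-1}q^rt^{N-2j}\ \prod_{i=1}^m\prod_{r=0}^{\nu_i-1}\frac{1-q^{r+1}t^{2(m-i)}}{q^{3r+1}t^{6(m-i)}}.\]

\begin{lemma}\label{lem:g}
If $\kappa=\kappa'+\epsilon$, then $g_\kappa\,\gamma(\kappa',\epsilon)=g_{\kappa'}\,t^{mn}(-q)^{|I|}\pi(\kappa,\epsilon)/\xi'_{I^c}$.
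\end{lemma}
\begin{proof}
Comparing the factors attached to each pair $k<l$ gives $\bar w(\kappa)B_\epsilon(\zeta(\kappa))=\bar w(\kappa')B_{\one-\epsilon}(\zeta(\kappa'))$. We may assume $\delta\in\{0,1\}$. Then $\delta(1-\delta)=0$, and we also have $\prod_j\eta'_j/\prod_i\xi'_i=t^{-n}q^{|\rho'|-|\nu'|}$. So the claim reduces to
\[\frac{g_\kappa}{g_{\kappa'}}=\frac{\bar w(\kappa')}{\bar w(\kappa)}\,t^{2n|I|+|J|}\,q^{\delta(|\nu'|-|\rho'|)}\,\eta'_J\prod_{i\in I}\frac{1-q\xi'_i}{q\xi_i'^{\,3}}.\]
This holds factor by factor.
\end{proof}

\section{The polynomials and their duality}\label{sec:duality}

\begin{definition}\label{def:Psi}
For $\ell\in\Lambda$ put
\[\Psi_\ell(z;\ba)=\sum_{\kappa\subset\ell}h_\kappa\,Q_\kappa(\hat a\zeta(\ell);\hat a)\,Q_\kappa(z;a),\qquad h_\kappa=\frac{g_\kappa}{(ab)_\nu(ac)_\nu(ad)_\nu}.\]
\end{definition}

In particular $\Psi_\ell(a\zeta(0);\ba)=1$. The coefficient of $Q_\ell(a)$ in $\Psi_\ell$ is a product by \eqref{eq:diagvalue}, which is the evaluation formula for our polynomials.

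\begin{example}\label{ex}
For $n=0$ we have $Q_k(s)=(sx,s/x;q)_k/(q^{-k};q)_k$, and $\Psi_\ell$ is the Askey--Wilson ${}_4\phi_3$. For $n=1$ let $\mathsf x$ and $\mathsf y$ be $\sum_i(x_i+x_i^{-1})$ and $y_1+y_1^{-1}$ minus their values at $a\zeta(0)$. With $\varrho=(1-abt^2)(1-act^2)(1-adt^2)$,
\[\Psi_{(1,0,0)}=1+\frac{a(1-abcdt^4)}{t\varrho}\,(t\mathsf x-\mathsf y),\qquad
\Psi_{(1,1,0)}=1+\frac{at}{\varrho}\bigl(abcd\,t(1-t^2)\,\mathsf x+(1-abcd)\,\mathsf y\bigr).\]
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The $\Psi_\ell$ are triangular in the basis $Q_\kappa(a)$ with non-zero diagonal, so they form a basis. The coefficients $h_\kappa$ are the same for $\ba$ and $\hba$, which gives the duality. It remains to prove the eigenvalue equation. We use \eqref{eq:diag} in the form
\begin{equation}\label{eq:diag2}
D(s,v)\,Q_\kappa(q^{1/2}s)=e_\nu(sv)\,Q_\kappa(s).
\end{equation}

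\emph{Step 1: the case $d=a$.} Apply \eqref{eq:diag2}, then \eqref{eq:connection} with $s=q^{-1/2}a$, then \eqref{eq:diag2} again. We get
\begin{equation}\label{eq:KQ}
\cK_\ba Q_\kappa(a)=e_\nu(ab/q)\sum_{\kappa'=\kappa-\epsilon}\gamma(\kappa',\epsilon)\,e_{\nu'}(ac)\prod_{i\in I}(1-a^2\xi'_i)\,Q_{\kappa'}(a).
\end{equation}
On the other hand, $K_\lambda$ is the value of $(-cd)^mt^{mn}E(\hat b/q)$ at $\hat a\zeta(\ell)$. So \eqref{eq:Pieri} gives
\[K_\lambda Q_{\kappa'}(\hat a\zeta(\ell);\hat a)=\sum_{\kappa=\kappa'+\epsilon}t^{mn}(-q)^{|I|}\pi(\kappa,\epsilon)\prod_{i\notin I}\frac{(1-ab\xi'_i/q)(1-cd\xi'_i)}{\xi'_i}\,Q_\kappa(\hat a\zeta(\ell);\hat a).\]
We also have
\[\frac{h_\kappa}{h_{\kappa'}}=\frac{g_\kappa}{g_{\kappa'}}\prod_{i\in I}\frac1{(1-ab\xi'_i)(1-ac\xi'_i)(1-ad\xi'_i)},\qquad e_\nu(ab/q)=\prod_{i\in I}(1-ab\xi'_i)\prod_{i\notin I}(1-ab\xi'_i/q).\]
Since $d=a$, Lemma~\ref{lem:g} shows that $Q_\kappa(\hat a\zeta(\ell);\hat a)Q_{\kappa'}(z;a)$ has the same coefficient in $\cK_\ba\Psi_\ell$ and in $K_\lambda\Psi_\ell$.

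\emph{Step 2: the general case.} Let $\ba'=(q^{1/2}a,q^{-1/2}b,q^{1/2}c,q^{-1/2}d)$. It has the same $\hat a$ and the same $K_\lambda$ as $\ba$. Applying \eqref{eq:diag2} termwise gives $D(a,c)\Psi_\ell(\ba')=e_0(ac)\Psi_\ell(\ba)$. By \eqref{eq:diag2} the product $D(s,u)D(q^{1/2}s,q^{-1/2}v)$ is symmetric in $u$ and $v$. Using this with $s=c$ and then with $s=q^{-1/2}a$, we get
\[D(a,c)\,\cK_{\ba'}=D(c,d)\,D(q^{1/2}c,q^{-1/2}a)\,D(a,b/q)=\cK_\ba\,D(a,c).\]
So the eigenvalue equation for $\ba'$ implies the one for $\ba$. By induction it holds on all the hypersurfaces $d=q^ka$, $k\geq0$. It is an identity between rational functions, hence it holds in general.
\end{proof}

The $K_\lambda$ are distinct. So the span $\cP_\lambda$ of the $\Psi_\ell$ in the block of $\lambda$ is an eigenspace of $\cK_\ba$. It lies in $\cV_{\leq\lambda}$ and maps isomorphically onto $\gr_\lambda$.

\begin{lemma}\label{lem:symmetry}
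$\Psi_\ell(z;b,a,c,d)=\Gamma_\lambda(\ba)\,\Psi_\ell(z;\ba)$, where $\Gamma_\lambda(\ba)=\dfrac{(ac)_\lambda(ad)_\lambda}{(bc)_\lambda(bd)_\lambda}\Bigl(\dfrac ba\Bigr)^{|\lambda|}$.
\end{lemma}
\begin{proof}
The operator $\cK_\ba$ is symmetric in $a$ and $b$, so both sides lie in $\cP_\lambda$. By Definition~\ref{def:Psi} they have the same class in $\gr_\lambda$, because the $p_\kappa$ do not depend on $\ba$.
\end{proof}

\section{Orthogonality}\label{sec:orth}

\subsection{Contiguity relations}
In this section $\ba'=(q^{-1/2}a,q^{1/2}b,q^{-1/2}c,q^{-1/2}d)$. Its dual $\hba'$ is obtained from $\hba$ by the same rule. For a diagonal pair put
\[U_\ba[F,G]=D[(1-bx)F(x/b),\,G(y/b)],\qquad
V_\ba[F,G]=D\Bigl[x^{-1}F(q^{1/2}x/a)\prod_{u=a,c,d}(1-q^{-1/2}ux),\ G(q^{1/2}y/a)\Bigr].\]
The next lemma says that the duality exchanges $U$ and $V$.

\begin{lemma}\label{lem:contig}
For a diagonal pair $(F,G)$ one has
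\begin{align}
U_\ba[F,G]\,\Psi_\ell(\ba')&\doteq\sum_\epsilon V_{\hba}[F,G]_\sigma\bigl(q^{-1/2}\hat a\zeta(\ell)\bigr)\,\Psi_{\ell-\epsilon}(\ba),\label{eq:U}\\
V_\ba[F,G]\,\Psi_\ell(\ba)&\doteq\sum_\epsilon U_{\hba}[F,G]_{-\sigma}\bigl(\hat a\zeta(\ell)\bigr)\,\Psi_{\ell+\epsilon}(\ba').\label{eq:V}
\end{align}
\end{lemma}
\begin{proof}
Let $\mathbf b$ and $\mathbf b'$ be obtained from $\ba$ and $\ba'$ by exchanging the first two entries. They have the same coefficients $h_\kappa$. Their first dual parameters are $\hat a$ and $s=q^{-1/2}\hat a$. Put $D=D[(1-sx)F(x/s),G(y/s)]$. Apply \eqref{eq:diag} to both factors $Q_\kappa$ in Definition~\ref{def:Psi}. This gives
\[U_\ba[F,G]\,\Psi_\ell(\mathbf b')=\sum_\epsilon D_\sigma(s\zeta(\ell))\,\Psi_{\ell-\epsilon}(\mathbf b).\]
By Lemma~\ref{lem:symmetry}, the passage to $\ba'$ and $\ba$ multiplies the term with index $\epsilon$ by
\[\frac{\Gamma_{\lambda-1_I}(\ba)}{\Gamma_\lambda(\ba')}\doteq\prod_{i\notin I}\frac{(1-ac\xi_i/q)(1-ad\xi_i/q)}{\xi_i}\prod_{i\in I}\frac{a(1-bc\xi_i/q)(1-bd\xi_i/q)}{b\,\xi_i}.\]
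Put $\chi(x)=x^{-1}(1-q^{-1/2}\hat cx)(1-q^{-1/2}\hat dx)$. The $i$-th factor above is $s\chi(s\xi_i)$ for $i\notin I$ and $s\chi(1/s\xi_i)$ for $i\in I$. Multiplying the first argument of $D$ by $\chi$ produces $V_{\hba}[F,G]$, so \eqref{eq:U} follows.

Now write \eqref{eq:U} for $\hba$ and evaluate it at a node $\hat a\zeta(\kappa)$. By Lemma~\ref{lem:nodes} and the duality, the result is \eqref{eq:V} for $\Psi_\kappa$, evaluated at $q^{-1/2}a\zeta(\ell)$. These nodes are dense.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}
We compare two forms on $\cV$, both linear in the first argument and $\star$-linear in the second:
\[(f,g)_\ba=\langle fg^\star\rangle_\ba,\qquad [\Psi_\ell,\Psi_\kappa]_\ba=\delta_{\ell,\kappa}/w_{\hba}(\ell).\]

\emph{Step 1: different blocks.} For $D=D(c,d)$ and $S=\{c,d\}$ we have $\cK_\ba=DD^\tr$. By Lemma~\ref{lem:adjoint}, $\cK_\ba$ is symmetric for the bilinear form $\langle fg\rangle_\ba$, so the spaces $\cP_\lambda$ are mutually orthogonal. In particular, $\langle f\rangle_\ba$ is the coefficient of $\Psi_0$ in $f$, and it lies in $\FF$. By \eqref{eq:star} we have $\cK_\ba^\star\doteq\cK_\ba$, so $\cP_\lambda^\star=\cP_\lambda$. Hence there is an operator $R_\ba$, preserving each $\cP_\lambda$, with
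\[(f,g)_\ba=[R_\ba f,g]_\ba,\qquad R_\ba1=1.\]
The same holds for $\ba'$. We have to show that $R_\ba$ is the identity.

\emph{Step 2: a common adjoint.} Let $(F,G)$ be a diagonal pair with coefficients in $\mathbb Q$. Put $U=U_\ba[F,G]$ and $V=V_\ba[F(abx),G(aby)]$. We claim that
\begin{equation}\label{eq:both}
(Uf,g)_\ba\doteq(f,Vg)_{\ba'},\qquad [Uf,g]_\ba\doteq[f,Vg]_{\ba'}.
\end{equation}
For $S=\{b\}$, formula \eqref{eq:star} gives $(U^\tr)^\star\doteq V$. So the first relation is Lemma~\ref{lem:adjoint}.

For the second one put $\hat V=V_{\hba}[F,G]$ and
\[\hat U=U_{\hba}[F(abx),G(aby)]=D[(1-\hat bx)F(\hat ax),\,G(\hat ay)].\]
By Lemma~\ref{lem:contig}, both sides vanish on $f=\Psi_\ell(\ba')$, $g=\Psi_\kappa(\ba)$ unless $\kappa=\ell-\epsilon$. In that case they are, up to constant factors,
\[\hat V_\sigma(q^{-1/2}\hat a\zeta(\ell))\big/w_{\hba}(\kappa)\qquad\text{and}\qquad\bigl(\hat U_{-\sigma}(\hat a\zeta(\kappa))\bigr)^\star\big/w_{\hba'}(\ell).\]
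Since $\star$ inverts the coordinates of the nodes, the last numerator equals $(\hat U^\star)_{-\sigma}(\hat a\zeta(\kappa))$. Take the parameters $\hba'$, and let $S$ consist of their first, third and fourth entries. Then $(\hba')^S=\hba$, and by \eqref{eq:star}
\[\hat V^\tr\doteq D[x(1-\hat bx)F(1/\hat ax),\,G(1/\hat ay)]\doteq\hat U^\star.\]
So the second relation in \eqref{eq:both} is \eqref{eq:nodeadjoint}.

\emph{Step 3: $R_\ba$ is diagonal in the basis $Q_\kappa(b)$.} From \eqref{eq:both} we get $R_\ba U\doteq UR_{\ba'}$. Take $(F,G)=(1-ux,1)$ or $(x,1-u/y)$ with $u\in\mathbb Q\setminus\{1\}$. By \eqref{eq:diag}, $U$ is invertible and $U1$ is a constant. Therefore $R_\ba U=UR_{\ba'}$ exactly, and $R_\ba$ commutes with $U_\ba[F,G]\,U_\ba[1,1]^{-1}$. This operator acts on $Q_\kappa(b)$ by $\prod_iF(\xi_i)\prod_jG(\eta_j)$. These eigenvalues separate the elements of $\Lambda$. Hence $R_\ba Q_\kappa(b)=r_\kappa Q_\kappa(b)$ for some scalars $r_\kappa$, with $r_0=1$.

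\emph{Step 4: conclusion.} Let $\kappa\neq0$, and let $\kappa'=\kappa-\epsilon$ be obtained by deleting the first column. Then $\epsilon=(1,\dots,1,0,\dots,0)$, so $\delta\in\{0,1\}$ and $\gamma(\kappa',\epsilon)\neq0$. Consider the coefficient of $Q_{\kappa'}(b)$ in $\cK_\ba Q_\kappa(b)$. By \eqref{eq:KQ}, with $a$ and $b$ exchanged, it is non-zero for $d=b$. Hence it is non-zero in $\FF$. Since $R_\ba$ commutes with $\cK_\ba$, we get $r_\kappa=r_{\kappa'}$. By induction $r_\kappa=1$ for all $\kappa$. \qed

\begin{remark}
The normalizing factor is known. Integrating first over $y$ and then over $x$ by the two $C_n$ integrals of Gustafson~\cite{Gus}, one finds
\[\frac{(q)^N}{|W|}(\Delta_\ba)_0=\prod_{j=1}^n\frac1{(t^{2j})}\prod_{j=0}^n\frac{(t^{2(n+j)}abcd)}{(t^{2j}ab,t^{2j}ac,t^{2j}ad,t^{2j}bc,t^{2j}bd,t^{2j}cd)}.\]
We do not use this formula.
\end{remark}

\section{Proof of Theorem~\ref{thm:C}}\label{sec:integrability}

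Define $\cO_f$ as an operator on $\cV$ by the eigenvalue equation. The map $f\mapsto\cO_f$ is an algebra homomorphism, and it is injective because the nodes are dense. The ring $\cV$ is freely generated by the $N$ elementary symmetric polynomials in the $x_i+x_i^{-1}$ and in the $y_j+y_j^{-1}$. It suffices to prove that $\cO_f$ is a difference operator when $f$ is one of these generators.

\emph{Step 1: the Pieri rule has bounded width.} The families $\{\Psi_\kappa\}_{\kappa\subset\ell}$ and $\{Q_\kappa(a)\}_{\kappa\subset\ell}$ have the same span. By Proposition~\ref{prop:Q}, $f\Psi_\ell$ therefore involves only the $\Psi_\kappa$ with $\kappa\subset\ell+\one$. Since $f^\star=f$, we have $(f\Psi_\ell,\Psi_\kappa)_\ba=(\Psi_\ell,f\Psi_\kappa)_\ba$. So by Theorem~\ref{thm:B} it involves only the $\Psi_\kappa$ with $\ell\subset\kappa+\one$. Passing to the dual parameters, we obtain
\[f(z)\,\Psi_\ell(z;\hba)=\sum_{k\in\{0,\pm1\}^N}c_k(\ell)\,\Psi_{\ell+k}(z;\hba),\]
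where $c_k(\ell)=0$ if $\ell+k\notin\Lambda$. Evaluate this at $\hat a\zeta(\kappa)$ and apply the duality. The result is
\begin{equation}\label{eq:band}
(\cO_fg)(a\zeta(\ell))=\sum_kc_k(\ell)\,g(q^ka\zeta(\ell))
\end{equation}
for $g=\Psi_\kappa(\ba)$, and hence for all $g\in\cV$.

\emph{Step 2: the coefficients are rational.} Choose $3^N$ polynomials $g_r\in\cV$ with rational coefficients such that $\det\bigl(g_r(q^kz)\bigr)_{r,k}\neq0$. By Cramer's rule there are unique rational functions $\tilde c_k(z)$ with $\cO_fg_r=\sum_k\tilde c_kT^kg_r$ for all $r$. By \eqref{eq:band}, $\tilde c_k(a\zeta(\ell))=c_k(\ell)$ at every node where the determinant does not vanish. These nodes are dense, so $\cO_f=\sum_k\tilde c_kT^k$ on $\cV$.

\emph{Step 3: the anti-isomorphism.} Define a bilinear pairing on $\cV$ by $\{f,g\}=(\cO_fg)(a\zeta(0))$. Then $\{f,\Psi_\ell(\ba)\}=f(\hat a\zeta(\ell))$. By the duality, $\{\Psi_\kappa(\hba),g\}=g(a\zeta(\kappa))$. Hence the pairing is non-degenerate. Writing $\hat\cO_h$ for the operators with parameters $\hba$, we have
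\[\{hf,g\}=\{f,\cO_hg\},\qquad\{\hat\cO_hf,g\}=\{f,hg\}.\]
Taking adjoints gives the required anti-isomorphism. \qed

\section{The $\Ext$ pairing for $\osp(2n+2|2n)$}\label{sec:ext}

Let $\mathfrak g_0=\mathfrak{so}_{2m}\oplus\mathfrak{sp}_{2n}$, and let $\mathfrak g_1$ be the tensor product of the two defining representations, with $[\mathfrak g_1,\mathfrak g_1]=0$. The current algebra of $\mathfrak g_0\oplus\mathfrak g_1$ is $\mathfrak p=\mathfrak g_0\ltimes\mathfrak r$. As in~\cite{AMS}, it is graded by the loop degree and by the odd degree, and characters record these degrees by $q$ and $-t$. The Grothendieck group of finite-dimensional graded $\mathfrak p$-modules is the character ring of $\mathfrak g_0$ over $\mathbb Z[q^{\pm1/2},t^{\pm1}]$.

The graded $\Ext$ pairing is $\sum_i(-1)^i\dim_{q,t}\Ext^i(M,M')$, where $\Ext$ is taken in graded $\mathfrak g_0$-integrable modules. The computation of~\cite{AMS} for $n=1$ carries over. Namely, the Chevalley--Eilenberg complex $\mathrm U(\mathfrak r)\otimes\bigwedge^\bullet\mathfrak r\otimes M$ is a projective resolution of $M$. Taking its Euler characteristic and using Weyl's orthogonality relations, we get
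\begin{equation}\label{eq:ext}
\sum_i(-1)^i\dim_{q,t}\Ext^i(M,M')=\frac{(q)^N}{|W(\mathfrak g_0)|}\Bigl(\ch M(z)\,(\ch M')^\star(z^{-1})\,\Delta_{\ba_{1,-1}}\Bigr)_0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
At $\ba=\ba_{uv}$ we have $\hat a^2\in\{1,q,q^2\}$. The $Q_\kappa(s)$ are Laurent polynomials in $s$, and the denominators of $h_\kappa$ do not vanish. So the $\Psi_\ell$ are regular.

In \eqref{eq:diagvalue} and \eqref{eq:w} only the factors free of $t$ can vanish. In \eqref{eq:diagvalue} with $s=\hat a$ they combine to $(\hat a^2q^{\nu_m};q)_{\nu_m}\neq0$. So the $\Psi_\ell$ remain a basis. In $w_{\hba}(\ell)$ they are the symbols $(q;q)_r$ and $(q\hat a^2;q)_r$ coming from the $z^\theta$, together with
\[\frac{1-\hat a^2q^{2k}}{1-\hat a^2}\cdot\frac{(\hat a^2,ab,ac,ad;q)_k}{(q,cd,bd,bc;q)_k},\qquad k=\lambda_m.\]
All of these have finite non-zero values.

The identity of Theorem~\ref{thm:B} extends analytically to $a,b,c,d\in(-1,1)$. It extends to $c=1$ and $d=-1$ by dominated convergence, since the zeros of $(x_i^{\pm2})$ compensate for the poles. The specialization commutes with $\star$, so the norm formula persists. The coefficients of $\cO_f$ are regular at $\ba_{uv}$ by Cramer's formula in Section~\ref{sec:integrability}.

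Finally, decompose the character ring of $\mathfrak g_0$ according to whether the exponents of the $x_i$ are integral, and according to the sign under $x_1\mapsto x_1^{-1}$. The four summands are the spaces $\omega_{uv}\cV$, and they are mutually orthogonal for \eqref{eq:ext}. Since $\omega_{uv}(z)\omega_{uv}(z^{-1})\Delta_{\ba_{1,-1}}=\Delta_{\ba_{uv}}$, the restriction of \eqref{eq:ext} to $\omega_{uv}\cV$ is a multiple of $(\cdot,\cdot)_{\ba_{uv}}$.
\end{proof}

\begin{remark}\label{rem:genus2}
For $\ba=\ba_{1,-1}$ we have $\cK_\ba=D[1-x^2]^2$. Let $n=1$ and substitute $x_1=X_1X_2$, $x_2=X_1/X_2$, $y_1=X_3$. Then \eqref{eq:ext} is the pairing of~\cite{AMS}. The terms of \eqref{eq:D} with equal and with opposite signs at $x_1,x_2$ give
\[D[1-x^2]=t\hat O_{A_{13}}+t\hat O_{A_{23}}\]
in the notation of that paper. Comparing eigenvalues, we see that $\cP_\lambda$ is spanned by the sums $\Psi_{j_1,j_2,j_3}+\Psi_{j_2,j_1,j_3}$ of the genus two Macdonald polynomials of~\cite{AS}, with $j_1=\lambda_1+\lambda_2$ and $j_2=\lambda_1-\lambda_2$. Example~\ref{ex} shows that our basis of $\cP_\lambda$ is a different one. The system of Theorem~\ref{thm:C} completes $D[1-x^2]$ by an operator other than $\hat O_{A_{12}}$, and it is this completion that we have constructed in every rank.
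\end{remark}

\end{document}
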